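\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\lesseq}{\preccurlyeq}

\title{Short proofs of two results on end spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Rafi showed that an end space whose maximal ends have a single type, and form a point or a Cantor set, need not be self-similar. We prove both cases at once by filling the gaps of the middle-thirds Cantor set and applying the pigeonhole principle to its two halves. We also give an elementary proof of their second result, that ends of the same type lie in one orbit of the mapping class group.
\end{abstract}

\maketitle

\section{Introduction}

The end space $E$ of a surface is \emph{self-similar} if, whenever $E$ is partitioned into finitely many clopen sets, one of them contains a clopen copy of $E$. Mann and Rafi introduced this property in \cite{largescale}, together with a preorder on ends. They showed that the maximal ends of a self-similar end space have a single type and form a point or a Cantor set, and that the converse holds for surfaces with no nondisplaceable subsurface \cite[Prop.~4.8]{largescale}. Whether the converse always holds was asked in \cite{LL,LV}, and Mann and Rafi answered in the negative \cite{two}. Our purpose is to give a simpler proof.

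\begin{theorem}[{\cite[Theorem 1.1]{two}}]\label{thm:main}
There are surfaces whose maximal ends all have the same type and whose end space is not self-similar. The set of maximal ends can be taken to be a single point or a Cantor set, and in either case the surface can be taken to be planar or of infinite genus.
\end{theorem}

We keep the underlying idea of \cite{two}: distribute infinitely many distinguishable kinds of ends along a binary tree, use compactness to keep a copy of a clopen set away from the maximal ends, and count. In \cite{two}, a sequence of discs with non-comparable maximal ends is built first. These discs decorate two infinite families of trees. One family is glued to a flute and the other to a further Cantor tree, and each surface needs its own estimate, the second with doubly exponential multiplicities. Here there is one tree, and the maximal ends are a subset of its boundary. One argument then covers both cases, and the only inequality it uses is $2^{k-1}-1<2^{k-1}$.

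In the preorder, $x\lesseq y$ means that each neighborhood of $y$ contains an end locally homeomorphic to $x$. Two ends have the \emph{same type} when each is $\lesseq$ the other, and $x$ is \emph{maximal} when every $y$ with $x\lesseq y$ has the same type as $x$. The second result of \cite{two} identifies types with orbits.

\begin{theorem}[{\cite[Theorem 1.2]{two}}]\label{thm:order}
Any two ends of the same type lie in the same orbit of the mapping class group.
\end{theorem}

The proof in \cite{two}, which is due to Tsankov, uses the topological zero-one law and a criterion of Kechris and Rosendal. We construct the homeomorphism directly, by a back-and-forth argument of the kind that is standard for proving homogeneity of zero-dimensional spaces (compare \cite{vD}).

Section \ref{sec:toolkit} fixes conventions and describes the ends to be counted. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:order} in Section \ref{sec:order}. Neither proof depends on the other.

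\section{Toolkit for Theorem \ref{thm:main}: Markers}\label{sec:toolkit}

Surfaces are connected, orientable and without boundary. We write $E^G\subset E$ for the closed set of ends accumulated by genus. Homeomorphisms between subsets of $E$ are always required to preserve both $E^G$ and its complement. Two ends are \emph{locally homeomorphic} if some homeomorphism between clopen neighborhoods of them takes one end to the other.

The only outside input is the classification of surfaces \cite{Richards}, in the following form (see also \cite[Section 2.4]{LV}). A nonempty compact, totally disconnected metric space $E$ with a closed subset $E^G$ is the end space of a surface, which can be taken planar if $E^G=\emptyset$ and has infinite genus otherwise. Moreover, every homeomorphism of the end space of a surface is induced by an orientation-preserving homeomorphism of the surface.

A point of a space $X$ has \emph{rank} $k$ if it lies in the $k$-th derived set of $X$ but not in the next one. For $k\geq1$, a \emph{$k$-marker} is a point of $E^G$ that has rank $k$ in $E$. Both conditions are local, so an end locally homeomorphic to a $k$-marker is a $k$-marker.

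Let $Z_k$ be a subset of the real line homeomorphic to the ordinal $\omega^k+1$. It is compact and countable, and its $k$-th derived set is a single point $z_k$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Identify the middle-thirds Cantor set $C$ with the set of infinite binary sequences. For a nonempty binary word $v$ of length $|v|$, let $I_v$ be the interval of length $3^{-|v|}$ spanned by the points of $C$ that begin with $v$. The open middle third of $I_v$ is the \emph{gap} of $v$.

For the singleton case, call a word \emph{heavy} if all its letters are $0$. For the Cantor set case, call it heavy if all its letters in odd positions are $0$. The other words are \emph{light}. Let $M\subset C$ be the set of points whose prefixes are all heavy. It is a single point in the first case and a Cantor set in the second. From now on we treat the two cases together.

In the gap of each word $v$ of length $n\geq 1$, place a copy of
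\[
Z_n \quad\text{if $v$ is light},
\qquad\qquad
Z_1\sqcup\dots\sqcup Z_n \quad\text{if $v$ is heavy}.
\]
Do this so that gaps with the same prescription are filled by translates of one set. Let $E$ be the union of $C$ and the inserted sets, and let $E^G$ consist of $C$ and the copies of the points $z_k$. The lengths of the gaps tend to zero, so $E$ and $E^G$ are compact. Since $E$ contains no interval, it is the end space of a surface.

Each inserted $Z_k$ is clopen in $E$. The sets $E_v=E\cap I_v$ are also clopen, and they give a neighborhood basis at each point of $C$. Points of $C$ lie in every derived set of $E$, so \emph{the $k$-markers are exactly the copies of $z_k$}. Three facts follow directly from the construction.
\begin{enumerate}
\item If $u$ and $v$ have the same length and are both heavy or both light, then a translation carries $E_u$ homeomorphically onto $E_v$. Indeed, for each word $w$, the words $uw$ and $vw$ are again both heavy or both light.
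\item Every $k$-marker lies in some $E_v$ with $|v|=k$. If $v$ is light and $|v|=k$, then $E_v$ contains exactly one $k$-marker.
\item The $1$-markers accumulate exactly at $M$, since they lie one in each heavy gap and one in the gap of the word $1$. In particular, an end locally homeomorphic to a point of $M$ belongs to $M$.
\end{enumerate}

\subsection*{The maximal ends}
Let $m\in M$ and $x\in E$. To show that $x\lesseq m$, we take any prefix $v$ of $m$ and find an end in $E_v$ locally homeomorphic to $x$. If $x$ lies in an inserted $Z_k$, such an end exists because the gap of every sufficiently long prefix of $m$ contains a copy of $Z_k$. If $x\in C$, let $u$ be its prefix of length $|v|+2$. The word $v00$ is heavy and the word $v11$ is light, so by (1) the neighborhood $E_u$ of $x$ is homeomorphic to $E_{v00}$ or to $E_{v11}$. Both lie in $E_v$.

Conversely, if $m\lesseq x$, then (3) puts $x$ in the closure of $M$, which is $M$. Hence the maximal ends are exactly the points of $M$, and they all have the same type.

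\subsection*{Failure of self-similarity}
Consider the partition $E=E_0\sqcup E_1$, and suppose that $h$ maps $E$ homeomorphically onto a clopen subset of one of the halves. Since $M\subset E_0$, fact (3) shows that this half is $E_0$, and that the compact set $h(E_1)$ is disjoint from $M$. Choose $k$ so that $3^{-k}$ is less than the distance from $h(E_1)$ to $M$. Then $h(E_1)$ misses $E_v$ for every heavy word $v$ of length $k$, since such an $E_v$ meets $M$.

Now count $k$-markers using (2). All $2^{k-1}$ words of length $k$ that begin with $1$ are light, so $E_1$ contains $2^{k-1}$ of these markers. At most $2^{k-1}-1$ words of length $k$ that begin with $0$ are light, because $00\cdots0$ is heavy. So $h(E_1)$ contains at most $2^{k-1}-1$ of them. This is impossible, since $h$ is injective and takes $k$-markers to $k$-markers. Thus $E$ is not self-similar.

\subsection*{Planar case}
The surfaces above have infinite genus. For planar ones, we flag $z_k$ by a Cantor set instead of by genus, a device also used in \cite{two}. Replace $Z_k$ by its union with a Cantor set that meets it only at $z_k$, and take $E^G=\emptyset$. Let $Y$ be the closure of the set of isolated points of $E$; it consists of $C$ and the copies of the original sets $Z_k$. Now define a $k$-marker to be a point of rank $k$ in $Y$ that has no countable neighborhood in $E$. This is again a local condition. Points of $C$ lie in every derived set of $Y$, and the points of $Z_k$ other than $z_k$ have countable neighborhoods. So the $k$-markers are again exactly the copies of $z_k$, and the proof applies unchanged. \qed

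\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

We use the following swap, which also appears in \cite{two}. If $a$ and $b$ are locally homeomorphic points of a clopen set $V\subset E$, then some homeomorphism of $E$ supported in $V$ takes $a$ to $b$. Indeed, if $a\neq b$, there is a homeomorphism $g\colon A\to B$ between disjoint clopen subsets of $V$ with $g(a)=b$. Use $g$ on $A$, its inverse on $B$, and the identity elsewhere.

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $x$ and $y$ have the same type, and fix a metric on $E$. A \emph{matching} is a triple $(f,U,V)$, where $f$ is a homeomorphism of $E$, the sets $U\ni x$ and $V\ni y$ are clopen, and $f(U)=V$. A matching $(f',U',V')$ \emph{refines} it if $U'\subset U$, $V'\subset V$, and $f'=f$ outside $U$.

We claim that, given $\epsilon>0$, every matching $(f,U,V)$ has a refinement in which both sets have diameter less than $\epsilon$. Choose a clopen neighborhood $V'\subset V$ of $y$ of diameter less than $\epsilon$. Since $x\lesseq y$, it contains a point locally homeomorphic to $x$, and hence to $f(x)$. So there is a homeomorphism $s$ supported in $V$ with $s(f(x))\in V'$. Setting $f'=s\circ f$ and $U'=(f')^{-1}(V')$ gives a refinement whose second set is small. Since $y\lesseq x$, we may apply the same step to $((f')^{-1},V',U')$ with the roles of $x$ and $y$ exchanged. Inverting the result proves the claim.

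Starting from $(\mathrm{id},E,E)$, we obtain successive refinements $(f_n,U_n,V_n)$ in which $U_n$ shrinks to $x$ and $V_n$ shrinks to $y$. The maps $f_n\colon E-U_n\to E-V_n$ extend one another, so together they define a homeomorphism $h\colon E-\{x\}\to E-\{y\}$. Set $h(x)=y$. Then $h(U_n)=V_n$ for all $n$, so $h$ is continuous at $x$ and $h^{-1}$ is continuous at $y$. Finally, $E^G$ is closed and $x\lesseq y\lesseq x$, so $x\in E^G$ if and only if $y\in E^G$. Thus $h$ is a homeomorphism of the end space, and by the classification of surfaces it is induced by a mapping class.
\end{proof}

\end{document}
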